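\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

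\begin{document}

\title[A short proof of the mean field limit for PBSRD models]{A Short Proof of the Mean Field Limit for Particle-Based Stochastic Reaction-Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume reactivity model describes molecules that diffuse and react, singly or in pairs, at position-dependent rates. Isaacson, Ma and Spiliopoulos showed that its concentration fields converge, as the population grows, to the solution of a system of partial integro-differential equations. We give a short proof of their theorem in its full generality. Rate kernels need only be bounded and measurable, reactions may change the number of particles, products may be placed according to singular laws, and the initial data need only converge weakly. The expected tensor powers of the concentration field solve, up to a small error, the same linear equations as the tensor powers of the limit. An iteration that goes back to Kac then shows that the difference vanishes in total variation. No tightness, tail estimate or limiting martingale problem is needed, and uniqueness is a by-product.
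\end{abstract}

\maketitle

\section{Introduction}

Many processes in a cell are driven by molecules that must find one another by diffusion before they can react. Particle-based stochastic reaction-diffusion (PBSRD) models follow such a system one molecule at a time. In the volume reactivity model \cite{TS,Doi}, each molecule is a Brownian particle, and single molecules or pairs react at rates determined by their positions. Large populations are costly to simulate in this way, and one would like to use deterministic equations for the concentrations instead.

Isaacson, Ma and Spiliopoulos \cite[Theorem 5.5]{IMS} justified this replacement for general networks of first and second order reactions. Their proof uses the martingale problem method. It identifies the generator of the limit, proves tightness for the vague topology, passes to the weak topology by estimating the mass outside large balls for each type of reaction, and finally proves uniqueness for the limiting equation. In this paper we replace these four steps by a direct comparison of the particle system with its limit.

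As an illustration, take the reaction $\mathrm A+\mathrm B\leftrightarrows\mathrm C$ in a system of size $\gamma$. An A at $x$ and a B at $y$ bind at rate $K_1(x,y)/\gamma$, and the resulting C is placed according to $m_1(z|x,y)$. A C at $z$ splits at rate $K_2(z)$, and the fragments are placed according to $m_2(x,y|z)$. Give each particle mass $1/\gamma$. As $\gamma\to\infty$, the empirical measures of the three species converge to the solution of the partial integro-differential equations (PIDEs)
\begin{equation}\label{eq:ABC}
\begin{aligned}
\partial_t a(x)&=D_1\Delta a(x)-a(x)\int K_1(x,y)b(y)\,dy+\iint K_2(z)m_2(x,y|z)c(z)\,dy\,dz,\\
\partial_t b(y)&=D_2\Delta b(y)-b(y)\int K_1(x,y)a(x)\,dx+\iint K_2(z)m_2(x,y|z)c(z)\,dx\,dz,\\
\partial_t c(z)&=D_3\Delta c(z)-K_2(z)c(z)+\iint K_1(x,y)m_1(z|x,y)a(x)b(y)\,dx\,dy.
\end{aligned}
\end{equation}

The main obstacle to a direct proof is already visible here. Doi's kernel $K_1$ is a multiple of $1_{\{|x-y|\le\varepsilon\}}$, so the binding term is not continuous under weak convergence of measures. It is Lipschitz in total variation, but an empirical measure $\mu_t$ cannot approach a density in that norm. Its \emph{expected} tensor powers $\E\mu_t^{\otimes n}$ can, and we work with these. They satisfy the same linear system as the tensor powers of the limit, up to an error that is small in total variation. In that system the reactions enter through bounded operators, whose norms involve only the suprema of the kernels. An elementary iteration gives convergence for every $n$. The case $n\le2$ is the law of large numbers at a fixed time, and Doob's inequality makes it uniform in time.

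The method is classical in kinetic theory. Iterating a hierarchy of equations for marginals over short time steps is the idea behind Kac's proof of propagation of chaos \cite{Kac}; see also McKean \cite{McK} and Spohn \cite{Spohn}. The closest version we know is the abstract one of Paul, Pulvirenti and Simonella \cite{PPS}, who obtain sharp rates for bounded collision operators, with a fixed number of particles and initial marginals that converge in norm. For systems in which the number of particles varies, hierarchies of correlation functions were used by Lang and Nguyen \cite{LN} and by Finkelshtein, Kondratiev and Kutoviy \cite{FKK}, among others. Our contribution is to show that this argument gives the whole theorem of \cite{IMS}. One counting estimate treats all reaction types together. The smoothing by the heat semigroup absorbs both the weak convergence of the initial data and the mollification of the placement laws.

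The other proofs that we know for models of this kind use compactness or entropy. The scheme of \cite{IMS} is also followed for particles with drift \cite{HILS} and with inertia \cite{ILS}. Popovic and V\'eber \cite{PV} use tightness for a multiscale model with continuous kernels on a compact domain. Lim, Lu and Nolen \cite{LLN} use relative entropy and a large deviation inequality. They allow bounded measurable kernels and obtain a rate, but only for reactions $\mathrm A+\mathrm B\to\mathrm C+\mathrm D$ on a torus, which conserve the number of particles. Like \cite{IMS}, we prove no rate of convergence. It would be interesting to know whether the method of \cite{PPS} gives a sharp one for general networks.

Section~\ref{S:notation} fixes notation, Section~\ref{S:process} describes the particle system, and Section~\ref{S:assumptions} lists the assumptions on rates and placements. The theorem is stated in Section~\ref{S:main}. Section~\ref{S:proof} proves the four lemmas on which it rests, using one estimate on the mollifier from Appendix~\ref{A:mollifier}. Appendix~\ref{A:complements} is not needed for the theorem. It shows that the same proof removes the assumed bound on the population, as conjectured in \cite[Remark 5.2]{IMS}.

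\section{Notation and basic definitions}\label{S:notation}

There are $J$ species $S_1,\dots,S_J$, with diffusivities $D_1,\dots,D_J>0$, and $L$ reactions
\[
\mathscr R_\ell:\quad \sum_{j}\alpha_{\ell j}S_j\longrightarrow\sum_j\beta_{\ell j}S_j,
\qquad r_\ell:=\sum_j\alpha_{\ell j}\le2,\qquad \sum_j\beta_{\ell j}\le 2 .
\]
Put $\alpha^{(\ell)}!=\prod_j\alpha_{\ell j}!$. The reactant positions, listed by species, form a vector $\vx=(x_i^{(j)})\in(\R^d)^{r_\ell}$, and the product positions form a vector $\vy=(y^{(j)}_i)$, which may be empty. Let $\tilde{\mathbb X}^{(\ell)}$ be the set of $\vx$ in which no two reactants of the same species have the same position.

The state of a particle is a point of $\cZ=\R^d\times\{S_1,\dots,S_J\}$. We identify a vector $(\xi^1,\dots,\xi^J)$ of finite measures on $\R^d$ with one measure $\xi\in M_F(\cZ)$, and give $M_F(\cZ)$ the weak topology. Smoothness of a function on $\cZ^n$ refers to the position variables. We write $\la F,w\ra=\int F\,dw$. The total variation norm of a finite signed measure on $\cZ^n$ is
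\[
\|w\|=\sup\{\la F,w\ra: F\in C_c^\infty(\cZ^n),\ \|F\|_\infty\le1\},
\]
and $|\la F,w\ra|\le\|F\|_\infty\|w\|$ for all bounded Borel $F$.

Let $\cL f(x,S_j)=D_j\Delta_xf(x,S_j)$, and let $P_t=e^{t\cL}$ be the heat semigroup. The same symbols denote the generator and the semigroup of $n$ independent particles, and $P_t^*$ is the action on measures. For $t>0$ the one-particle transition density $p_t(z,z')$ is bounded and continuous. With $c_0=(\pi\min_jD_j)^{-1/2}$ and $\nabla_i$ the gradient in the $i$th position, the Gaussian formula gives
\begin{equation}\label{eq:heat}
\|P_tF\|_\infty\le\|F\|_\infty,\qquad \|\nabla_iP_tF\|_\infty\le c_0\,t^{-1/2}\|F\|_\infty .
\end{equation}

\begin{definition}
The $n$th \emph{factorial power} of a configuration $\mu=\gamma^{-1}\sum_{a=1}^N\delta_{z_a}$ is
\[
\mu^{[n]}=\gamma^{-n}\sum_{a_1,\dots,a_n\ \mathrm{distinct}}\delta_{(z_{a_1},\dots,z_{a_n})},
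\]
with the convention $\mu^{[0]}=\mu^{\otimes0}=1$.
\end{definition}

At most $\binom n2N^{n-1}$ tuples contain a repeated index. Hence
\begin{equation}\label{eq:factorial}
\|\mu^{\otimes n}-\mu^{[n]}\|\le\binom n2\frac{\la1,\mu\ra^{n-1}}{\gamma}.
\end{equation}

\section{Process level description and generator}\label{S:process}

The model depends on $\zeta=(1/\gamma,\eta)$, where $\gamma$ is the system size and $\eta>0$ is a mollification length. Between reactions the particles perform independent Brownian motions with generator $\cL$. Each set of particles whose species are the reactants of $\mathscr R_\ell$, at positions $\vx$, reacts at rate $\gamma^{1-r_\ell}K_\ell(\vx)$. It is then replaced by products whose positions have law $m^\eta_\ell(d\vy|\vx)$. This is the process that \cite[Section 3]{IMS} constructs from Poisson random measures. We write $\mu_t=\mu_t^\zeta$ for the configuration at time $t$, each particle having mass $1/\gamma$.

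Two conventions concern pairs of reactants of the same species. First, such a pair is unordered, so $K_\ell$ and $m_\ell^\eta$ are symmetric in its two members. (In \cite{IMS} they are evaluated with the pair listed in a fixed order. The symmetric extension is the one implicit in the factor $1/\alpha^{(\ell)}!$ of the limit.) Second, we set $K_\ell=0$ outside $\tilde{\mathbb X}^{(\ell)}$. This does not change the process, because two Brownian particles coincide only on a set of times of measure zero.

All reactions can now be written in one form. For $\vz\in\cZ^{r_\ell}$ let $\sigma_{\vz}=\sum_i\delta_{z_i}$. Suppose that the species of $\vz$ are the reactants of $\mathscr R_\ell$ in their listed order, and that $\vx$ are the positions. Let $Q^\eta_\ell(\vz,d\sigma)$ be $K_\ell(\vx)/\alpha^{(\ell)}!$ times the law of the counting measure $\sigma=\sum_{i,j}\delta_{(y_i^{(j)},S_j)}$ of the products. For all other $\vz$ let $Q_\ell^\eta(\vz,\cdot)=0$. The reaction part of the generator of $\mu_t$ is then
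\begin{equation}\label{eq:generator}
\cG\Phi(\mu)=\gamma\sum_{\ell=1}^L\iint\Big\{\Phi\Big(\mu+\frac{\sigma-\sigma_{\vz}}{\gamma}\Big)-\Phi(\mu)\Big\}\,Q^\eta_\ell(\vz,d\sigma)\,\mu^{[r_\ell]}(d\vz).
\end{equation}

\begin{definition}
For a bounded Borel function $F$ on $\cZ^n$ and $\vv\in\cZ^{n-1}$, put
\[
F_{\vv}(z)=\sum_{i=1}^nF(v_1,\dots,v_{i-1},z,v_i,\dots,v_{n-1}),\qquad
\cA^\eta_\ell F(\vv,\vz)=\int\la F_{\vv},\sigma-\sigma_{\vz}\ra\,Q_\ell^\eta(\vz,d\sigma).
\]
Thus $\cA_\ell^\eta F$ is a function on $\cZ^{n-1+r_\ell}$. We write $\cA_\ell=\cA_\ell^0$ for the operator built from the limiting placement law $m_\ell=m^0_\ell$ defined below.
\end{definition}

\section{Assumptions on rate kernels and placement densities}\label{S:assumptions}

The following are the assumptions of \cite[Section 4]{IMS}. The scaling in $\gamma$ was already built into the rates above.

\begin{assumption}\label{as:K}
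The kernels $K_\ell\ge0$ are Borel and bounded. We fix $\kappa>0$ with $\sum_\ell\|K_\ell\|_\infty\le\kappa$.
\end{assumption}

Since $\|\sigma-\sigma_{\vz}\|\le4$, it follows that for all $\eta\ge0$ and all bounded Borel $F$ on $\cZ^n$,
\begin{equation}\label{eq:Abound}
\sum_\ell\|\cA_\ell^\eta F\|_\infty\le4\kappa n\|F\|_\infty .
\end{equation}

\begin{assumption}\label{as:m}
Let $G$ be a smooth probability density supported in the unit ball of $\R^d$, and let $G_\eta=\eta^{-d}G(\cdot/\eta)$. According to the numbers of reactants and products, $m_\ell^\eta(\cdot|\vx)$ has density
\begin{enumerate}
\item[(a)] $G_\eta(y-x)$, for one reactant and one product;
\item[(b)] $\sum_ip_i\,G_\eta(y-a_ix_1-(1-a_i)x_2)$, for two reactants and one product;
\item[(c)] $p\,G_\eta(x_1-y_1)G_\eta(x_2-y_2)+(1-p)\,G_\eta(x_1-y_2)G_\eta(x_2-y_1)$, for two reactants and two products;
\item[(d)] $\rho(|y_1-y_2|)\sum_ip_i\,G_\eta(x-a_iy_1-(1-a_i)y_2)$, for one reactant and two products.
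\end{enumerate}
Here $(p_i)$ is a finite probability vector, $p,a_i\in[0,1]$, and $\rho(|\cdot|)$ is a probability density on $\R^d$. These parameters may depend on $\ell$. The law $m_\ell=m_\ell^0$ is obtained by replacing $G_\eta$ with the Dirac mass at $0$. For a reaction with no reactants or no products, $m^\eta_\ell=m_\ell$ does not depend on $\eta$.
\end{assumption}

\section{Main result and an example}\label{S:main}

Two further assumptions concern the size of the population and the initial data.

\begin{assumption}\label{as:mass}
There is a constant $M_0$ such that $\la1,\mu_t^\zeta\ra\le M_0$ almost surely, for all $t$ and $\zeta$.
\end{assumption}

\begin{assumption}\label{as:initial}
As $\zeta\to0$, $\mu_0^\zeta$ converges weakly (in probability, if it is random) to a deterministic $\xi_0\in M_F(\cZ)$.
\end{assumption}

Assumptions~\ref{as:K} and \ref{as:mass} bound the total jump rate for each $\zeta$, so the process is defined for all time. In \cite{IMS} the measure $\xi_0$ is also assumed to have compact support, which we do not need.

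Let $\lambda^{(\ell)}[\xi]=\bigotimes_j(\xi^j)^{\otimes\alpha_{\ell j}}$. The limiting system is, for $1\le j\le J$ and $f\in C_b^2(\R^d)$,
\begin{equation}\label{eq:limit}
\begin{aligned}
\la f,\xi^j_t\ra={}&\la f,\xi_0^j\ra+\int_0^t\la D_j\Delta f,\xi_s^j\ra\,ds\\
&+\sum_{\ell=1}^L\int_0^t\!\int_{\tilde{\mathbb X}^{(\ell)}}\frac{K_\ell(\vx)}{\alpha^{(\ell)}!}
\bigg(\int\sum_{i=1}^{\beta_{\ell j}}f(y_i^{(j)})\,m_\ell(d\vy|\vx)-\sum_{i=1}^{\alpha_{\ell j}}f(x_i^{(j)})\bigg)\lambda^{(\ell)}[\xi_s](d\vx)\,ds .
\end{aligned}
\end{equation}
Summing over $j$ puts it in the equivalent form
\begin{equation}\label{eq:limit2}
\la f,\xi_t\ra=\la f,\xi_0\ra+\int_0^t\Big(\la\cL f,\xi_s\ra+\sum_\ell\la\cA_\ell f,\xi_s^{\otimes r_\ell}\ra\Big)ds,\qquad f\in C_b^2(\cZ).
\end{equation}
A \emph{solution} is a measurable path in $M_F(\cZ)$ for which the time integrals converge and these identities hold. For a solution, $t\mapsto\la f,\xi_t\ra$ is continuous for each $f\in C_b^2(\cZ)$. Every solution is therefore weakly continuous, and its mass is bounded on compact time intervals. As in \cite{IMS}, let $T_0$ be the maximal time up to which a solution exists.

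\begin{theorem}[Main result]\label{thm:main}
Suppose that Assumptions~\ref{as:K}, \ref{as:m}, \ref{as:mass} and \ref{as:initial} hold, and let $T<T_0$. Then \eqref{eq:limit} has a unique solution $\xi$ on $[0,T]$, and $\xi\in C([0,T];M_F(\cZ))$. Along any sequence $\zeta\to0$, the processes $\mu^\zeta$ are relatively compact in the Skorokhod space $\mathbb D([0,T];M_F(\cZ))$, and they converge to $\xi$ in probability and in distribution.
\end{theorem}

\begin{proof}
Let $\xi$ be any solution on $[0,T]$. We have just seen that it is continuous. Let $g_0=1$, and let $g_1,g_2,\ldots\in C_c^\infty(\cZ)$ be uniformly dense in $C_0(\cZ)$. Vague convergence together with convergence of the total mass is weak convergence, so
\[
\mathsf d(\mu,\mu')=\sum_{k\ge0}2^{-k}\big(1\wedge|\la g_k,\mu-\mu'\ra|\big)
\]
metrizes $M_F(\cZ)$. Lemma~\ref{lem:path} below, applied to each $g_k$, gives
\begin{equation}\label{eq:uniform}
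\sup_{t\le T}\mathsf d(\mu_t^\zeta,\xi_t)\to0\quad\text{in probability.}
\end{equation}
Uniform convergence to a continuous path does not depend on the choice of metric, and it implies Skorokhod convergence. So $\mu^\zeta\to\xi$ in probability, hence in distribution, and the sequence of laws is relatively compact because it converges. Finally, \eqref{eq:uniform} holds for every solution, so there is only one.
\end{proof}

\begin{remark}
Positivity of the diffusivities is implicit in \cite{IMS}, and the theorem is false without it. Take $2\mathrm A\to\varnothing$ with $K=1$ and $D=0$, and start from distinct points with $\mu_0^\zeta\to\delta_0$. The mass of $\mu_t^\zeta$ tends to $1/(1+t)$. But the constant path $\delta_0$ solves \eqref{eq:limit}, since that equation omits the diagonal.
\end{remark}

\begin{example}
For $\mathrm A+\mathrm B\leftrightarrows\mathrm C$, the binding reaction has
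\[
\cA_1f\big((x,\mathrm A),(y,\mathrm B)\big)=K_1(x,y)\Big(\int f(z,\mathrm C)\,m_1(dz|x,y)-f(x,\mathrm A)-f(y,\mathrm B)\Big),
\]
and \eqref{eq:limit2} is the weak form of \eqref{eq:ABC}. The particle numbers conserve $N_{\mathrm A}+N_{\mathrm B}+2N_{\mathrm C}$, so Assumption~\ref{as:mass} holds whenever the initial masses are bounded. Theorem~\ref{thm:main} then applies to any bounded Borel $K_1$ and $K_2$, including Doi's discontinuous kernel.
\end{example}

\section{Details of the proof of Theorem~\ref{thm:main}}\label{S:proof}

Fix a solution $\xi$ on $[0,T]$, a sequence $\zeta\to0$, and a constant $M\ge1$ that bounds the masses of $\xi_t$ and $\mu_t$ for $t\le T$. By \eqref{eq:generator}, reactions occur at total rate at most $\gamma\kappa M^2$. The constants in $O(\cdot)$ depend only on $n$, $M$, $T$, $\kappa$ and $c_0$.

We first derive a linear system for the tensor powers of $\xi$, and then show that the expected tensor powers of $\mu$ nearly satisfy it. Comparing the two gives convergence at fixed times, which we then make uniform.

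\subsection{Equations for the limit}

\begin{lemma}\label{lem:limit}
For $n\ge1$, $t\le T$ and every bounded Borel function $F$ on $\cZ^n$,
\begin{equation}\label{eq:hierarchy}
\la F,\xi_t^{\otimes n}\ra=\la P_tF,\xi_0^{\otimes n}\ra+\sum_\ell\int_0^t\la\cA_\ell P_{t-s}F,\xi_s^{\otimes(n-1+r_\ell)}\ra\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Each side is the integral of $F$ against a finite signed measure. By uniqueness of Fourier transforms it suffices to take $F=f_1\otimes\dots\otimes f_n$, where $f_i(x,S_j)=e^{\mathrm i\theta_i\cdot x}1_{\{j=j_i\}}$. Then $\cL f_i=-c_if_i$ and $P_{t-s}f_i=e^{-c_i(t-s)}f_i$, with $c_i=D_{j_i}|\theta_i|^2$. By \eqref{eq:limit2}, the function $s\mapsto\la P_{t-s}f_i,\xi_s\ra$ is absolutely continuous, with derivative $\sum_\ell\la\cA_\ell P_{t-s}f_i,\xi_s^{\otimes r_\ell}\ra$. The product rule for these $n$ functions gives \eqref{eq:hierarchy}.
\end{proof}

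\subsection{Taking expectations}

Let $\bar\mu_n(t)=\E\,\mu_t^{\otimes n}$, a finite measure on $\cZ^n$.

\begin{lemma}\label{lem:particles}
For $n\ge1$, $t\le T$ and $F\in C_c^\infty(\cZ^n)$ with $\|F\|_\infty\le1$,
\begin{equation}\label{eq:hierarchy2}
\la F,\bar\mu_n(t)\ra=\la P_tF,\bar\mu_n(0)\ra+\sum_\ell\int_0^t\la\cA_\ell P_{t-s}F,\bar\mu_{n-1+r_\ell}(s)\ra\,ds+O(\gamma^{-1}+\eta).
\end{equation}
\end{lemma}

\begin{proof}
Put $F^s=P_{t-s}F$ and $\Phi_s(\mu)=\la F^s,\mu^{[n]}\ra$. Between reactions, each term of $\Phi_s(\mu_s)$ evaluates $F^s$ at $n$ \emph{distinct} particles, which move independently. Since $(\partial_s+\cL)F^s=0$, the motion contributes no drift, and It\^o's formula gives
\begin{equation}\label{eq:ito}
\E\la F,\mu_t^{[n]}\ra=\E\la P_tF,\mu_0^{[n]}\ra+\int_0^t\E\,\cG\Phi_s(\mu_s)\,ds .
\end{equation}
The stochastic integrals have mean zero because, for fixed $\zeta$, the number of particles, the jump rate, and $F^s$ and its derivatives are all bounded.

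Consider a reaction that replaces $\sigma_{\vz}$ by $\sigma$ in a configuration $\mu$. Let $\mu^\circ=\mu-\sigma_{\vz}/\gamma$ consist of the particles that take no part in it, and let $\tau$ be either $\sigma$ or $\sigma_{\vz}$. Sort the $n$-tuples of distinct particles of $\mu^\circ+\tau/\gamma$ according to whether none, one or two of their entries come from $\tau$. There are at most $n(n-1)(\gamma M)^{n-2}$ tuples of the last kind, so
\[
\Phi_s(\mu^\circ+\tau/\gamma)=\Phi_s(\mu^\circ)+\frac1\gamma\int\la F^s_{\vv},\tau\ra\,(\mu^\circ)^{[n-1]}(d\vv)+O(\gamma^{-2}).
\]
By \eqref{eq:factorial} and $\|\mu-\mu^\circ\|\le2/\gamma$, we have $\|(\mu^\circ)^{[n-1]}-\mu^{\otimes(n-1)}\|=O(\gamma^{-1})$. Subtracting the two choices of $\tau$, we find that the reaction changes $\Phi_s$ by
\[
\frac1\gamma\int\la F^s_{\vv},\sigma-\sigma_{\vz}\ra\,\mu^{\otimes(n-1)}(d\vv)+O(\gamma^{-2}).
\]
The total jump rate is $O(\gamma)$, so \eqref{eq:generator} gives
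\[
\cG\Phi_s(\mu)=\sum_\ell\la\cA_\ell^\eta F^s,\mu^{\otimes(n-1)}\otimes\mu^{[r_\ell]}\ra+O(\gamma^{-1}).
\]
Insert this in \eqref{eq:ito}. By \eqref{eq:factorial} and \eqref{eq:Abound}, replacing the factorial powers by tensor powers costs $O(\gamma^{-1})$. By Lemma~\ref{lem:mollifier}, replacing $\cA_\ell^\eta$ by $\cA_\ell$ costs $O\big(\eta\int_0^t(t-s)^{-1/2}ds\big)=O(\eta)$.
\end{proof}

\subsection{Convergence at fixed times}

Let $w_n(t)=\bar\mu_n(t)-\xi_t^{\otimes n}$, so that $w_0=0$.

\begin{lemma}\label{lem:moments}
For all $n\ge1$ and $t\in(0,T]$, we have $\|w_n(t)\|\to0$ as $\zeta\to0$.
\end{lemma}

\begin{proof}
Subtract \eqref{eq:hierarchy} from \eqref{eq:hierarchy2}, use \eqref{eq:Abound}, and take the supremum over $F$:
\begin{equation}\label{eq:difference}
\|w_n(t)\|\le\|P_t^*w_n(0)\|+4\kappa n\int_0^t\max_{k\le n+1}\|w_k(s)\|\,ds+O(\gamma^{-1}+\eta).
\end{equation}
The norms are measurable in time, since countably many $F$ suffice to compute them.

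For $t>0$, the measure $P_t^*\bar\mu_n(0)$ has density $\E\prod_i\la p_t(\cdot,z_i),\mu_0\ra$ at $(z_1,\dots,z_n)$, and total mass $\E\la1,\mu_0\ra^n$. By Assumption~\ref{as:initial} and bounded convergence, these tend to the density and the mass of $P_t^*\xi_0^{\otimes n}$. Scheff\'e's lemma therefore gives $\|P_t^*w_n(0)\|\to0$.

Now put
\[
b_n(t)=\limsup_{\zeta\to0}\ \max_{k\le n}M^{-k}\|w_k(t)\|\in[0,2].
\]
Apply \eqref{eq:difference} for each index $k\le n$, divide by $M^k$, and use Fatou's lemma for bounded functions. With $\Lambda=4\kappa M$ this yields
\begin{equation}\label{eq:b}
b_n(t)\le\Lambda n\int_0^tb_{n+1}(s)\,ds,\qquad n\ge1,\quad 0<t\le T.
\end{equation}
Suppose that every $b_n$ vanishes on $(0,t_0]$, which is vacuously true for $t_0=0$. For $t>t_0$ the integral in \eqref{eq:b} may then start at $t_0$. Iterating $k$ times and using $b_{n+k}\le2$ gives
\[
b_n(t)\le2\binom{n+k-1}{k}\big(\Lambda(t-t_0)\big)^k\le2^n\big(2\Lambda(t-t_0)\big)^k .
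\]
Letting $k\to\infty$ shows that every $b_n$ vanishes up to time $T\wedge(t_0+1/(4\Lambda))$. Finitely many such steps reach $T$.
\end{proof}

\subsection{Path level convergence}

\begin{lemma}\label{lem:path}
For every $f\in C_b^2(\cZ)$, we have $\sup_{t\le T}|\la f,\mu_t-\xi_t\ra|\to0$ in probability as $\zeta\to0$.
\end{lemma}

\begin{proof}
Let $e_t=\la f,\mu_t-\xi_t\ra$. Expanding the square gives
\begin{equation}\label{eq:variance}
\E\,e_t^2=\la f\otimes f,w_2(t)\ra-2\la f,\xi_t\ra\la f,w_1(t)\ra .
\end{equation}
So $e_t\to0$ in probability for each $t\in(0,T]$ by Lemma~\ref{lem:moments}, and for $t=0$ by Assumption~\ref{as:initial}.

By It\^o's formula,
\[
\la f,\mu_t\ra=\la f,\mu_0\ra+\int_0^t\Big(\la\cL f,\mu_s\ra+\sum_\ell\la\cA_\ell^\eta f,\mu_s^{[r_\ell]}\ra\Big)ds+Y_t,
\]
where $Y$ is a martingale with $Y_0=0$. At any time it is driven by at most $\gamma M$ independent Brownian motions, each with weight $1/\gamma$. Its jumps have size at most $4\|f\|_\infty/\gamma$ and occur at rate at most $\gamma\kappa M^2$. Hence
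\[
\E\,Y_T^2\le\frac T\gamma\Big(2M\max_jD_j\,\|\nabla f\|_\infty^2+16\kappa M^2\|f\|_\infty^2\Big),
\]
and $\sup_{t\le T}|Y_t|\to0$ in probability by Doob's inequality. The integrand above and the one in \eqref{eq:limit2} are bounded. So $t\mapsto e_t-Y_t$ is Lipschitz, with a deterministic constant $C$ that does not depend on $\zeta$. For every $k\ge1$ it follows that
\[
\sup_{t\le T}|e_t|\le\max_{0\le i\le k}|e_{iT/k}|+\frac{CT}{k}+2\sup_{t\le T}|Y_t| .
\]
Let $\zeta\to0$ and then $k\to\infty$.
\end{proof}

\appendix

\section{The mollification error}\label{A:mollifier}

\begin{lemma}\label{lem:mollifier}
For $t>0$ and every bounded Borel function $F$ on $\cZ^n$,
\[
\sum_\ell\|(\cA^\eta_\ell-\cA_\ell)P_tF\|_\infty\le2\kappa nc_0\,\eta\,t^{-1/2}\|F\|_\infty .
\]
\end{lemma}

\begin{proof}
Take independent random variables $U,U',W,a$, where $U$ and $U'$ have density $G$, $W$ has density $\rho(|\cdot|)$, and $a=a_i$ with probability $p_i$. In the four cases of Assumption~\ref{as:m}, and for every $\eta\ge0$, a sample from $m_\ell^\eta(\cdot|\vx)$ is given by
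\begin{enumerate}
\item[(a)] $x+\eta U$;
\item[(b)] $ax_1+(1-a)x_2+\eta U$;
\item[(c)] $(x_1-\eta U,\ x_2-\eta U')$, with the two entries exchanged with probability $1-p$;
\item[(d)] $(x+(1-a)W-\eta U,\ x-aW-\eta U)$.
\end{enumerate}
For (d), note that $(y_1,y_2)\mapsto(y_1-y_2,\ ay_1+(1-a)y_2)$ has Jacobian one. Under this coupling, each of the at most two products keeps its species and lies within $\eta$ of its position for $\eta=0$. By \eqref{eq:heat}, $(P_tF)_{\vv}$ is Lipschitz in the position with constant $nc_0t^{-1/2}\|F\|_\infty$. Multiply by $\|K_\ell\|_\infty$ and sum over $\ell$.
\end{proof}

\section{The role of the population bound}\label{A:complements}

Assumption~\ref{as:mass} excludes reactions such as $\varnothing\to\mathrm A$ and $\mathrm A\to2\mathrm A$. We show that it can be dropped, and that when it does hold the restriction $T<T_0$ is automatic.

\begin{proposition}
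Suppose that Assumptions~\ref{as:K}, \ref{as:m} and \ref{as:initial} hold, and define $\mu^\zeta$ up to its explosion time. If $T<T_0$, then the probability of explosion by time $T$ tends to zero, and \eqref{eq:uniform} holds.
\end{proposition}

\begin{proof}
Let $M=2+\sup_{t\le T}\la1,\xi_t\ra$ and $\gamma\ge2$. Define $\hat\mu$ from the same randomness as $\mu$, but suspend all reactions once the mass exceeds $M-1$. Start it from $\mu_0$ if $\la1,\mu_0\ra\le M-1$, and from $0$ otherwise. Then $\hat\mu$ has mass at most $M$ and satisfies Assumption~\ref{as:initial}.

We repeat Section~\ref{S:proof} for $\hat\mu$. The generator $\cG$ is now multiplied by the indicator of $\{\la1,\hat\mu_s\ra\le M-1\}$. This adds to \eqref{eq:hierarchy2} and \eqref{eq:difference} an error of at most
\[
4\kappa nM^{n+1}\int_0^t\mathbb P\big(\la1,\hat\mu_s\ra>M-1\big)\,ds .
\]
By Chebyshev's inequality and \eqref{eq:variance} with $f=1$, the probability is at most $\|w_2(s)\|+2M\|w_1(s)\|$. The upper limit of this quantity is at most $3M^2b_2(s)\le3M^2b_{n+1}(s)$. So \eqref{eq:b} still holds, with $\Lambda=4\kappa M(1+3M^2)$, and Lemmas~\ref{lem:moments} and \ref{lem:path} follow for $\hat\mu$ as before. Take $f=1$ in the latter. With probability tending to one, $\hat\mu_0=\mu_0$ and no reaction is suspended on $[0,T]$. On that event $\hat\mu=\mu$ on $[0,T]$.
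\end{proof}

\begin{proposition}
Under the assumptions of Theorem~\ref{thm:main}, $T_0=\infty$.
\end{proposition}

\begin{proof}
Define a signed measure $R(\xi)$ by $\la f,R(\xi)\ra=\sum_\ell\la\cA_\ell f,\xi^{\otimes r_\ell}\ra$. Let $\mathcal B$ be the set of nonnegative measures of mass at most $M_0+1$. On $\mathcal B$ the map $R$ is bounded and Lipschitz in total variation, and $R(\xi)+c\,\xi\ge0$ for $c=2\kappa(M_0+1)$. If $\la1,\xi_0\ra\le M_0$, then the map sending a path $(\xi_s)$ to the path
\[
t\mapsto e^{-ct}P_t^*\xi_0+\int_0^te^{-c(t-s)}P_{t-s}^*\big(R(\xi_s)+c\,\xi_s\big)\,ds
\]
is a contraction of the measurable $\mathcal B$-valued paths on $[0,h]$, for the supremum of the total variation distance. Here $h>0$ depends only on $M_0$ and $\kappa$. Its fixed point solves \eqref{eq:limit2}, by Fubini's theorem and the identity $e^{-ct}P_tf=f+\int_0^te^{-cu}P_u(\cL-c)f\,du$. By Lemma~\ref{lem:path} with $f=1$, every solution started from $\xi_0$ has mass at most $M_0$. The construction can therefore be restarted at times $h,2h,\dots$.
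\end{proof}

\end{document}
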